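\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}{Claim}
\newenvironment{proofofclaim}{\par\noindent{\it Proof of Claim.}}{\hfill$\blacklozenge$\par\medskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\orb}[1]{\lVert #1\rVert}
\newcommand{\FD}{$\mathcal{F}$-\textsc{Deletion}\xspace}
\newcommand{\CBD}{\textsc{Chordal Bipartite Deletion}\xspace}
\newcommand{\SCD}{\textsc{Strongly Chordal Deletion}\xspace}
\newcommand{\MD}{\textsc{Mirrored Deletion}\xspace}
\newcommand{\problem}[3]{\vskip 0.2cm\noindent\fbox{\parbox{0.97\textwidth}{#1\\
\textbf{Input:} #2\\ \textbf{Question:} #3}}\vskip 0.2cm}

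\begin{document}

\title{Chordal bipartite and strongly chordal vertex deletion\\ are fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{chordal bipartite} if all of its induced cycles have length four.
Deleting $k$ vertices to reach a chordal graph has long been known to be fixed-parameter tractable, while the same task for weakly chordal graphs is W[2]-hard.
The problem has remained open for chordal bipartite graphs, which are the bipartite weakly chordal graphs, and for the closely related strongly chordal graphs.

We solve both problems in time $2^{O(k\log k)}n^{O(1)}$.
Some vertices may be declared undeletable, so the result also covers deletion to totally balanced matrices and the detection of deletion backdoors into $\beta$-acyclic formulas.
The main step is a polynomial-time algorithm that lists $O(k)$ vertices, one of which belongs to an optimal solution.
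It also gives a polynomial-time algorithm that finds a solution of size $O(\opt^2)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\F$ be a class of graphs closed under taking induced subgraphs.
We are interested in the following problem, parameterized by $k$.

\problem{\FD}{An $n$-vertex graph $G$ and an integer $k$.}{Is there a set $X\subseteq V(G)$ with $|X|\leq k$ and $G\setminus X\in\F$?}

The problem is NP-hard for every nontrivial class $\F$~\cite{LY}.
If $\F$ has finitely many minimal forbidden induced subgraphs, then branching shows that it is fixed-parameter tractable (FPT)~\cite{Cai}.
Many of the classical subclasses of perfect graphs forbid arbitrarily long induced cycles, however, and these classes have had to be treated one at a time.

Marx~\cite{Marx} gave an FPT algorithm for chordal graphs, and Cao and Marx~\cite{CM16} improved the running time to $2^{O(k\log k)}n^{O(1)}$.
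FPT algorithms are also known for interval graphs~\cite{CM15}, distance-hereditary graphs~\cite{EGK}, and bipartite permutation graphs~\cite{BDKNO}.
For ptolemaic graphs, Ahn, Kim, and Lee~\cite{AKL} obtained a constant-factor approximation through a reduction to a feedback vertex set problem.
Work on the chordal and ptolemaic cases continues~\cite{Guillemot,Tsur}.

There is a limit to these results.
Heggernes et al.~\cite{HHJKV} proved that \FD is W[2]-hard for perfect graphs and for weakly chordal graphs.
Moreover, Kim and Kwon~\cite{KK} showed that induced cycles of length at least four have the Erd\H{o}s--P\'osa property, but those of length at least five do not.
Thus allowing induced $4$-cycles can change the nature of the problem.

Two well-studied classes lie close to this boundary.
The \emph{chordal bipartite} graphs~\cite{GG} are the graphs in which every induced cycle has length four.
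They are exactly the bipartite weakly chordal graphs.
They are also the bipartite graphs of totally balanced matrices~\cite{HKS} and the incidence graphs of $\beta$-acyclic hypergraphs~\cite{Fagin,OPS}.
The \emph{strongly chordal} graphs~\cite{Farber} are the chordal graphs without an induced sun, and they include all interval graphs and all ptolemaic graphs.

For strongly chordal graphs, Kaplan, Shamir, and Tarjan~\cite{KST} gave an FPT algorithm for the problem of \emph{adding} $k$ edges.
That problem allows direct branching, because a large obstruction cannot be repaired with few new edges.
In contrast, one vertex deletion can destroy an obstruction of any size.
To the best of our knowledge, no FPT algorithm was known for vertex deletion to either class.
We give one for both.

\begin{THM}\label{thm:cb}
\CBD can be solved in time $2^{O(k\log k)}n^{O(1)}$.
This remains true if the input specifies a set of vertices that may not be deleted.
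\end{THM}

\begin{THM}\label{thm:sc}
\SCD can be solved in time $2^{O(k\log k)}n^{O(1)}$.
\end{THM}

The input graph is arbitrary in both theorems, and the algorithms are deterministic and return a smallest deletion set.
The same argument gives an approximation algorithm.

\begin{THM}\label{thm:apx}
For each of the two classes, a deletion set of size $O(\opt^2)$ can be found in polynomial time, where $\opt$ is the minimum size of a deletion set.
\end{THM}

The version with undeletable vertices answers a question about satisfiability.
A CNF formula is \emph{$\beta$-acyclic} if its variable--clause incidence graph is chordal bipartite.
A \emph{deletion backdoor} is a set of variables whose removal from all clauses leaves a $\beta$-acyclic formula.
Ordyniak, Paulusma, and Szeider~\cite{OPS} showed that satisfiability of $\beta$-acyclic formulas can be decided in polynomial time, and they left open whether small deletion backdoors can be detected in FPT time.

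\begin{COR}\label{cor:sat}
Given a CNF formula of size $n$ and an integer $k$, one can find a deletion backdoor with at most $k$ variables, or conclude that there is none, in time $2^{O(k\log k)}n^{O(1)}$.
If there is one, then satisfiability can be decided within the same time bound.
\end{COR}

\subsection{Techniques}

All of these results follow from one statement, Proposition~\ref{prop:main}: in polynomial time we can list $O(k)$ vertices such that some optimal solution contains one of them.
The proof has a structural part and an exchange argument.

\subsubsection{From Holes to Feedback Vertex Sets}

The structural part resembles the reduction of Ahn, Kim, and Lee~\cite{AKL} and shares its first step.
They first remove all small obstructions.
In the remaining graph, the long induced cycles are reflected by the cycles of an auxiliary graph, so that a deletion set becomes a feedback vertex set.
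Their auxiliary graph is the Hasse diagram of the intersections of maximal cliques, and their analysis uses the laminarity of the intersections inside each maximal clique.

Common neighborhoods in a chordal bipartite graph can overlap in long chains, so we have no such laminarity.
We instead build an auxiliary graph locally, and we do not use their linear program.
We remove obstructions of length $O(k)$ by branching and take a shortest remaining obstruction $C$.
Apart from some vertices called \emph{hubs}, every neighbor of $C$ sees only a short part of $C$.
If long detours leave $C$ at many places, we attach them to $C$ as ears.
Every cycle of the resulting graph contains an obstruction, so every solution is a feedback vertex set of this graph.
It must therefore contain one of the few vertices of degree at least three (Lemma~\ref{lem:exposed}).

\subsubsection{Exchanging Separators in the Presence of Hubs}

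Otherwise, only $O(k)$ places on $C$ are exceptional, and between them the graph looks like a tube around $C$.
A solution either deletes a vertex of $C$ near an exceptional place or cuts one of the tubes.
In the second case, we replace its cut by a minimum cut of that tube.
This division into few exceptional places and long uniform segments is modeled on the algorithm of Cao and Marx~\cite{CM16} for chordal graphs.
The study of the neighbors of a shortest hole also appears there and in~\cite{KK}.

The new difficulty is caused by the hubs.
In the chordal setting, the hubs are adjacent to all of $C$ and form a clique, so an induced cycle of length at least four contains at most two of them.
Here a hub sees only every second vertex of $C$, and hubs that see the same vertices are pairwise nonadjacent.
Other obstructions can thus contain arbitrarily many hubs and can use them to enter and leave a tube.
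We show that each such visit consists of a single vertex (Lemma~\ref{lem:visit}).
We then show that if this vertex belongs to a minimal cut, it can be replaced by another vertex of $C$ (Lemma~\ref{lem:reroute}).

Strongly chordal graphs reduce to chordal bipartite graphs by doubling every vertex, but the two copies must be deleted together.
We therefore carry out the whole argument in the presence of an automorphism that exchanges the copies.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Graph terminology.}
Graphs are finite and simple.
We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $N[Y]$ for the union of the sets $N[v]$ over $v\in Y$.
The subgraph induced by $Y$ is $G[Y]$, and $G\setminus Y$ is the subgraph induced by the other vertices.
We often identify a path or a cycle with its vertex set.

In this paper a \emph{hole} is an induced cycle of length at least \emph{five}, and an \emph{obstruction} is a triangle or a hole.
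Thus a graph is chordal bipartite if and only if it has no obstruction.
We will construct holes with the following standard observation.

\begin{LEM}\label{lem:P4}
Let $abcd$ be an induced path.
Let $W$ be a walk from $a$ to $d$ such that no vertex of $W$ other than $a$ and $d$ belongs to $N[b]\cup N[c]$.
Then $G[W\cup\{b,c\}]$ contains a hole.
\end{LEM}
\begin{proof}
A shortest path from $a$ to $d$ in $G[W]$ has length at least two.
Together with $b$ and $c$, it forms an induced cycle.
\end{proof}

Every hole arises in this way.
By trying all triangles and all induced paths $abcd$, we can therefore find a shortest hole or a shortest obstruction in polynomial time, if one exists.

\medskip
\noindent{\bf Strongly chordal graphs.}
For a graph $G$, let $B(G)$ be the bipartite graph with two copies $v'$ and $v''$ of every vertex $v$, in which $u'$ is adjacent to $v''$ if and only if $u\in N_G[v]$.
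Farber proved that $G$ is strongly chordal if and only if its closed neighborhood matrix is totally balanced.
In terms of graphs, this reads as follows.

\begin{THM}[Farber~\cite{Farber}]\label{thm:farber}
A graph $G$ is strongly chordal if and only if $B(G)$ is chordal bipartite.
\end{THM}

\medskip
\noindent{\bf Mirrors.}
A \emph{mirror} of $G$ is an automorphism $\sigma$ such that $\sigma^2$ is the identity and every vertex $v$ is equal or adjacent to $\sigma(v)$.
The identity is a mirror of any graph, and exchanging $v'$ with $v''$ for all $v$ is a mirror of $B(G)$.
The sets $\{v,\sigma(v)\}$ are the \emph{orbits}.
For $Y\subseteq V(G)$, let $Y^\sigma:=Y\cup\sigma(Y)$, and let $\orb{Y}$ be the number of orbits that meet $Y$.

\problem{\MD}{A graph $G$, a mirror $\sigma$, a set $U=U^\sigma$ of undeletable vertices, and an integer $k$.}{Is there a set $X=X^\sigma$ disjoint from $U$ such that $\orb{X}\leq k$ and $G\setminus X$ is chordal bipartite?}

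We call such a set $X$ a \emph{solution}, and we call it \emph{optimal} if it minimizes $\orb{X}$.
Throughout the paper we put $K:=2k$, so that every solution has at most $K$ vertices.

\section{Structures around a shortest obstruction}\label{sec:structure}

Fix an instance $(G,\sigma,U,k)$ with $k\geq1$ and a shortest obstruction $C=c_0c_1\cdots c_{\ell-1}$.
In this section we assume that
\begin{equation}\label{eq:long}
\ell\geq 4K+1000 .
\end{equation}
Every induced cycle shorter than $C$ has length four.
In particular, $G$ has no triangle.
The indices of $C$ are taken modulo $\ell$ and are called \emph{positions}.
The distance between two positions is measured along $C$.
We have not tried to optimize any of the constants.

\subsection{Basic properties of the neighborhood}

If $\ell$ is even, an \emph{even hub} is a vertex whose neighbors on $C$ are exactly the $c_i$ with $i$ even.
An \emph{odd hub} is defined in the same way.
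These are the two \emph{types} of hubs, and $H$ denotes the set of all hubs.
If $\ell$ is odd, then $H=\emptyset$.

\begin{LEM}\label{lem:nbr}
If $x\notin C\cup H$ has a neighbor on $C$, then $N(x)\cap C$ is $\{c_i\}$ or $\{c_{i-1},c_{i+1}\}$ for some $i$.
\end{LEM}
\begin{proof}
Suppose that $x$ has at least two neighbors on $C$.
They divide $C$ into arcs, each of length at least two because $G$ has no triangle.
An arc of length $g$ forms an induced cycle of length $g+2$ with $x$, so $g=2$ or $g\geq\ell-2$.
If all arcs have length two, then $x$ is a hub.
Otherwise there are exactly two arcs, of lengths $2$ and $\ell-2$.
\end{proof}

\begin{LEM}\label{lem:hubs}
Two distinct hubs are adjacent if and only if they have different types.
\end{LEM}
\begin{proof}
Hubs of the same type have a common neighbor, so they are nonadjacent.
If an even hub $h$ and an odd hub $h'$ were nonadjacent, then $h\,c_0\,c_1\,h'\,c_5\,c_4$ would be an induced cycle of length six.
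\end{proof}

Let $T_0:=N[C]\setminus H$.
We give each $x\in T_0$ a position $\pi(x)$.
We set $\pi(c_i):=i$, and for $x\notin C$ we let $\pi(x)$ be the index $i$ from Lemma~\ref{lem:nbr}.

A \emph{piece} is a component of $G\setminus N[C]$, and its \emph{attachments} are its neighbors in $T_0$.
No attachment lies on $C$.
A piece is \emph{wide} if it has two attachments whose positions are at distance at least $9$.
It is \emph{narrow} if it has an attachment and is not wide.
A position is \emph{exposed} if it is the position of an attachment of a wide piece.

For each narrow piece, we choose one attachment and give its position to all vertices of the piece.
Let $T$ be the union of $T_0$ and all narrow pieces, so that $\pi$ is defined on $T$.
For integers $i\leq j$, let
\[
Z[i,j]:=\{v\in T:\ \pi(v)\in\{i,i+1,\ldots,j\}\pmod \ell\}.
\]

\begin{LEM}\label{lem:tube}
The following hold for every $v\in T$.
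\begin{enumerate}[(i)]
\item The neighbors of $v$ on $C$ have positions within distance $1$ of $\pi(v)$.
\item The neighbors of $v$ in $T$ have positions within distance $8$ of $\pi(v)$.
\item There is a path from $v$ to $c_{\pi(v)}$ inside $Z[\pi(v)-1,\pi(v)+1]$.
\item If $\pi(v)$ is not exposed, then $N(v)\subseteq T\cup H$.
\end{enumerate}
\end{LEM}
\begin{proof}
Statements (i) and (iv) follow from the definitions.
Statement (iii) is clear for $v\in T_0$.
If $v$ lies in a narrow piece, we first walk inside the piece to its chosen attachment.

Statement (ii) is clear for an edge with an end on $C$ or in a narrow piece.
Let $x,y\in T_0\setminus C$ be adjacent, and take a shortest subpath of $C$ from a neighbor of $x$ to a neighbor of $y$.
Its length $g$ is at most $\ell/2$, and with $x$ and $y$ it forms an induced cycle of length $g+3<\ell$.
Hence $g=1$, and by (i) the positions of $x$ and $y$ are at distance at most $3$.
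\end{proof}

\subsection{Bounding the exceptional positions}

We first deal with wide pieces.
If they attach at many places, then they give an auxiliary graph in which every solution is a feedback vertex set.

\begin{LEM}\label{lem:exposed}
Either at most $51K$ positions are exposed, or we can find in polynomial time a set of at most $2K$ vertices that meets every solution.
\end{LEM}
\begin{proof}
Greedily choose a maximal set of exposed positions with pairwise distances at least $9$.
Every exposed position is within distance $8$ of a chosen one.
If fewer than $3K$ are chosen, then at most $17\cdot3K=51K$ positions are exposed.

Otherwise, let $p_1,\ldots,p_{3K}$ be chosen positions.
For each $i$, let $R_i$ be a wide piece with an attachment $x_i$ such that $\pi(x_i)=p_i$.
As $R_i$ is wide, it has an attachment $y_i$ whose position is at distance at least $5$ from $p_i$.

Draw an arc from $i$ to $j$ if $\pi(y_i)$ is within distance $4$ of $p_j$.
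There are no loops, and every index has at most one outgoing arc.
The underlying graph is therefore $3$-colorable, and we can find $K$ indices with no arc between them.
After renumbering, they are $1,\ldots,K$.
We obtain the following property.
\begin{quote}
$(*)$\quad For each $i\leq K$, the vertices $y_1,\ldots,y_K$ and the vertices $x_j$ with $j\leq K$ and $j\neq i$ all have positions at distance at least $5$ from $p_i$.
\end{quote}

We build a subgraph $\Gamma$ of $G$, starting from $C$.
For $i=1,\ldots,K$, take a path that starts at a neighbor $s_i\in C$ of $x_i$, passes through $x_i$, then through $R_i$, then through $y_i$, and ends at a neighbor of $y_i$ on $C$.
Stop this path at the first vertex after $s_i$ that already belongs to $\Gamma$, and add the resulting path to $\Gamma$ as the $i$-th \emph{ear}.
By $(*)$, the vertex $x_i$ was not yet in $\Gamma$, and the two ends of the ear are distinct.

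\begin{CLAIM}\label{claim:cycle}
For every cycle $Q$ of $\Gamma$, the graph $G[Q]$ contains a hole.
\end{CLAIM}
\begin{proofofclaim}
This is clear if $Q=C$.
Otherwise, let $i$ be the largest index such that $Q$ uses an edge of the $i$-th ear, and put $p:=p_i$.
Then $Q$ traverses this whole ear, and in particular it uses the edge $s_ix_i$.
By $(*)$ and Lemma~\ref{lem:tube}(i), this is the only edge of $\Gamma$ outside $C$ that is incident with one of $c_{p-3},\ldots,c_{p+3}$.
Since $s_i\in\{c_{p-1},c_p,c_{p+1}\}$, the cycle $Q$ continues from $s_i$ along $C$, and by symmetry we may assume that it contains the path $c_{p+1}c_{p+2}c_{p+3}c_{p+4}$.

No other vertex of $\Gamma$ is adjacent in $G$ to $c_{p+2}$ or $c_{p+3}$.
Indeed, $C$ is induced, pieces have no neighbors on $C$, and the vertices $x_j$ and $y_j$ are excluded by $(*)$, by $\pi(x_i)=p$, and by Lemma~\ref{lem:tube}(i).
Lemma~\ref{lem:P4} applies to this path and the rest of $Q$.
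\end{proofofclaim}

By Claim~\ref{claim:cycle}, every solution $X$ meets every cycle of $\Gamma$.
The cycle space of $\Gamma$ has dimension $K+1$, and deleting a vertex of degree at most two lowers this dimension by at most one.
As $|X|\leq K$, the set $X$ contains a vertex of degree at least three in $\Gamma$.
Such a vertex is an end of an ear, so there are at most $2K$ of them.
\end{proof}

The second kind of exceptional position records a hole that is local except for at most two hubs.
We call a position $j$ \emph{faulty} if $G[Z[j-60,j+60]\cup Y]$ contains a hole for some $Y\subseteq H$ with $|Y|\leq2$.
This can be tested in polynomial time.

\begin{LEM}\label{lem:faulty}
Either at most $241K$ positions are faulty, or we can find in polynomial time a set of at most $2K+2$ vertices that meets every solution.
\end{LEM}
\begin{proof}
Greedily choose a maximal set of faulty positions with pairwise distances at least $121$.
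If at most $K$ are chosen, then at most $241K$ positions are faulty.

Otherwise, take $K+1$ chosen positions $j$, each with a set $Y_j$ of hubs as in the definition.
The sets $Z[j-60,j+60]$ are pairwise disjoint, so any solution misses one of them and must meet the corresponding $Y_j$.
We return the union of the sets $Y_j$.
\end{proof}

\subsection{Holes near the other positions}

A \emph{thread through} a vertex $v\in T$ is an induced path of $G[T]$ containing $v$ such that the positions of its two ends are at distance at least $20$ from $\pi(v)$, and the positions of its internal vertices are at distance less than $20$ from $\pi(v)$.
By Lemma~\ref{lem:tube}(ii), each end lies in $Z[\pi(v)-27,\pi(v)-20]$ or in $Z[\pi(v)+20,\pi(v)+27]$.
We call these two sets the \emph{sides} of $v$.

The next lemma says that a thread cannot turn back and that hubs treat it as they treat $C$.

\begin{LEM}\label{lem:thread}
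Let $P$ be a thread through $v$, and suppose that $\pi(v)$ is not faulty.
Let $v'$ be a neighbor of $v$ on $P$.
Then $v'$ is an internal vertex of $P$, and the following hold.
\begin{enumerate}[(i)]
\item The ends of $P$ lie on different sides of $v$.
\item Every hub is adjacent to $v$ or to $v'$.
\item If $v$ is adjacent to a hub, then it is adjacent to all hubs of that type.
\end{enumerate}
\end{LEM}
\begin{proof}
Put $j:=\pi(v)$.
By Lemma~\ref{lem:tube}(ii), the position of $v'$ is within distance $8$ of $j$, so $v'$ is internal and $P$ has a subpath $a\,v\,v'\,d$.
Let
\[
A:=Z[j-28,j-19]\cup Z[j+19,j+28].
\]
The vertices of $N[v]\cup N[v']$ that lie in $T$ have positions within distance $16$ of $j$, so none of them is in $A$.
By Lemma~\ref{lem:tube}(iii), each end $e$ of $P$ is joined to $c_{\pi(e)}$ by a path inside $A$.

If both ends lie on the same side, then these two paths and a subpath of $C$ join the ends inside $A$.
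If a hub $h$ is adjacent to neither $v$ nor $v'$, then the ends are joined inside $A\cup\{h\}$, because $h$ is adjacent to $c_{\pi(e)}$ or to $c_{\pi(e)+1}$ for each end $e$.
In either case, we can walk from $a$ along $P$ to one end, then to the other end, and then along $P$ to $d$.
Lemma~\ref{lem:P4} gives a hole inside $Z[j-28,j+28]$ together with at most one hub.
This makes $j$ faulty, so (i) and (ii) hold.

For (iii), let $h$ and $h'$ be hubs of the same type such that $v$ is adjacent to $h$ but not to $h'$.
By (ii), $h'$ is adjacent to $v'$.
As $G$ has no triangle, $h$ is not adjacent to $v'$.
One vertex $c\in\{c_{j+19},c_{j+20}\}$ is adjacent to both hubs, and $c\in A$.
By Lemma~\ref{lem:hubs}, $h\,v\,v'\,h'\,c$ is an induced cycle of length five, a contradiction.
\end{proof}

A hole that contains a hub anywhere can therefore make only trivial visits to this part of the graph.

\begin{LEM}\label{lem:visit}
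Let $v\in T$, and suppose that no position within distance $49$ of $\pi(v)$ is exposed or faulty.
If a hole $Q$ contains $v$ and contains a hub, then the two neighbors of $v$ on $Q$ are hubs of the same type.
\end{LEM}
\begin{proof}
Put $j:=\pi(v)$, and let $Q'$ be the maximal subpath of $Q$ that contains $v$ and lies in $Z[j-49,j+49]$.
Let $h$ and $h'$ be the vertices that follow $Q'$ on $Q$ in the two directions.
They may be equal.
By Lemma~\ref{lem:tube}(iv), both belong to $T\cup H$.

Suppose that $h\in T$, so that $\pi(h)$ is at distance at least $50$ from $j$.
Let $P$ be the subpath of $Q$ that runs from $v$ through $Q'$ to $h$.
It lies in $T$, and it is induced because it omits a hub of $Q$.
Let $u$ be the first vertex of $P$ whose position is at distance at least $20$ from $j$.
This distance is at most $27$, so both $\pi(v)$ and $\pi(h)$ are at distance at least $20$ from $\pi(u)$.
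Hence $P$ contains a thread through $u$.
By Lemma~\ref{lem:thread}(ii), any hub on $Q$ is adjacent to an internal vertex of this thread.
This gives a chord of $Q$, a contradiction.
Thus $h$ is a hub, and so is $h'$ by symmetry.

If $h$ and $h'$ were equal or adjacent, then the vertex set of $Q$ would be $Q'\cup\{h,h'\}$, and $j$ would be faulty.
So they are distinct and nonadjacent, and by Lemma~\ref{lem:hubs} they have the same type.
One vertex $c\in\{c_{j+58},c_{j+59}\}$ is adjacent to both.
It is not on $Q'$ and has no neighbor on $Q'$, by Lemma~\ref{lem:tube}(ii).
Therefore $Q'\cup\{h,h',c\}$ induces a cycle.
Since $j$ is not faulty, this cycle has length four, which means that $Q'=\{v\}$.
\end{proof}

Finally, such a visit can be moved to another place on $C$ when the visited vertex sees all hubs of the relevant type.

\begin{LEM}\label{lem:reroute}
Let $v$ be a vertex of a hole $Q$ whose two neighbors on $Q$ are hubs of the same type, and suppose that $v$ is adjacent to all hubs of that type.
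Let $Y$ be a set of at most $2K$ vertices with $v\in Y$.
Then there is a vertex $c\in C\setminus Y$ such that $G[(Q\setminus\{v\})\cup\{c\}]$ contains an obstruction.
\end{LEM}
\begin{proof}
Write the path $Q\setminus\{v\}$ as $u_0u_1\cdots u_r$, where $r\geq3$ and $u_0,u_r$ are the two hubs.
They have $\ell/2\geq2K+3$ common neighbors on $C$, so at least three of these lie outside $Y$.
Two of those three, say $c$ and $c'$, are at distance at least $4$ along $C$.
Neither lies on $Q$, since $v$ is the only common neighbor of $u_0$ and $u_r$ on $Q$.

Suppose that neither $c$ nor $c'$ has the required property.
If $u_i$ and $u_{i'}$ are consecutive neighbors of $c$ along the path, then $c\,u_i\cdots u_{i'}$ is an induced cycle, so $i'-i=2$.
Thus $c$ is adjacent to $u_2$, and likewise $c'$ is adjacent to $u_2$.
It follows that $u_2\notin C$, and by Lemma~\ref{lem:nbr} that $u_2$ is a hub of the same type as $u_0$.
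Then $vu_2$ is an edge, and it is a chord of $Q$ because $r\geq3$.
This is a contradiction.
\end{proof}

\section{Fixed-parameter algorithm}\label{sec:algorithm}

The aim of this section is the following statement.

\begin{PROP}\label{prop:main}
There is a polynomial-time algorithm which takes an instance $(G,\sigma,U,k)$ of \MD, where $k\geq1$ and $G$ is not chordal bipartite, and returns a set $S$ of $O(k)$ vertices with the following property.
If the instance has a solution, then some optimal solution meets $S$.
\end{PROP}

Until its proof, we keep the notation and the assumption~\eqref{eq:long} of Section~\ref{sec:structure}.

\subsection{Stretches and blockers}

We \emph{mark} all exposed positions, all faulty positions, and the positions $0,1,\ldots,8$.
A vertex $c_i$ is \emph{reserved} if $i$ is within distance $100$ of a marked position.

List the marked positions as increasing integers from $0$ to $\ell$, where $\ell$ is a second name for $0$.
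A \emph{stretch} is a pair $I=(m,m')$ of consecutive integers in this list with $m'-m>200$.
Its \emph{zone} and its \emph{core} are
\[
Z_I:=Z[m+1,m'-1]\qquad\text{and}\qquad Z_I^\circ:=Z[m+60,m'-60].
\]
We regard the positions of the vertices of $Z_I$ as integers between $m+1$ and $m'-1$.
These integers lie between $9$ and $\ell-1$, so by Lemma~\ref{lem:tube}(ii) they differ by at most $8$ along every edge of $G[Z_I]$.

A \emph{traversal} of $I$ is a path of $G[Z_I]$ with one end at a position at most $m+8$ and the other at a position at least $m'-8$.
A \emph{blocker} of $I$ is a subset of $Z_I^\circ\setminus U$ that meets every traversal.
Since $C$ contains a traversal, every blocker is nonempty.

\begin{LEM}\label{lem:mincut}
In polynomial time we can find a blocker $D$ of a given stretch $I$ that minimizes $\orb{D}$, or decide that $I$ has no blocker.
\end{LEM}
\begin{proof}
If a blocker contains $v$ and $\sigma(v)\in Z_I^\circ$, then adding $\sigma(v)$ gives a blocker that meets the same orbits.
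So we may restrict attention to blockers that are closed under this operation.

In $G[Z_I]$, contract the edge $v\sigma(v)$ whenever $v$ and $\sigma(v)$ are distinct and both lie in $Z_I^\circ$.
This edge exists because $\sigma$ is a mirror.
The closed blockers $D$ correspond to the sets of $\orb{D}$ vertices of the contracted graph that separate $Z[m+1,m+8]$ from $Z[m'-8,m'-1]$ and use only images of $Z_I^\circ\setminus U$.
A smallest such set is found by one maximum flow computation.
\end{proof}

\begin{LEM}\label{lem:cuts}
A solution that contains no reserved vertex contains a blocker of some stretch.
\end{LEM}
\begin{proof}
Let $X$ be such a solution, and suppose that $X\cap Z_I^\circ$ is not a blocker for any stretch $I$.

\begin{CLAIM}\label{claim:walk}
For any consecutive $m<m'$ in the list of marked positions, $G\setminus X$ has a walk from $c_m$ to $c_{m'}$ that uses only the vertices $c_m,\ldots,c_{m'}$ and, if $I=(m,m')$ is a stretch, vertices of $Z_I^\circ$.
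\end{CLAIM}
\begin{proofofclaim}
If $m'-m\leq200$, then $c_m,\ldots,c_{m'}$ are all reserved, and we follow $C$.
Otherwise $I$ is a stretch, and some traversal avoids $X\cap Z_I^\circ$.
It has a subpath $P$ inside $Z_I^\circ$ that starts at a position at most $m+67$ and ends at a position at least $m'-67$.
In particular, $P$ avoids $X$.

The path $P$ meets $T_0$, since all vertices of a narrow piece have the same position.
Its first vertex $x$ in $T_0$ is either its initial vertex or an attachment of the piece containing its initial vertex.
Hence $m+60\leq\pi(x)\leq m+75$, and $x$ is equal or adjacent to some $c_i$ with $m\leq i\leq m+76$.
The vertices $c_m,\ldots,c_i$ are reserved, so they avoid $X$.
The last vertex of $P$ in $T_0$ is joined to $c_{m'}$ in the same way.
\end{proofofclaim}

Concatenate these walks from $c_4$ to $c_\ell=c_0$, and append $c_1$.
The resulting walk avoids $c_2$ and $c_3$.
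Each of its vertices outside $C$ lies in a core, and so is adjacent to neither $c_2$ nor $c_3$ by Lemma~\ref{lem:tube}(i).
The vertices $c_2$ and $c_3$ are reserved, so they are not in $X$.
Lemma~\ref{lem:P4}, applied to $c_1c_2c_3c_4$, now gives a hole in $G\setminus X$, a contradiction.
\end{proof}

\subsection{The exchange argument}

We first treat holes without hubs.

\begin{LEM}\label{lem:traverse}
Let $I=(m,m')$ be a stretch.
Every hole that meets $Z_I^\circ$ and contains no hub contains a traversal of $I$.
\end{LEM}
\begin{proof}
Let $Q$ be such a hole, let $v\in Q\cap Z_I^\circ$, and let $Q'$ be the component of $G[Q\cap Z_I]$ that contains $v$.
It suffices to show that $Q'$ has a vertex at a position at least $m'-8$.
By symmetry it then also has a vertex at a position at most $m+8$, and so it contains a traversal.

Suppose not.
Let $u$ be a vertex of $Q'$ with the largest position $j$, so that $m+60\leq j\leq m'-9$.
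The position $j$ is not marked and hence not faulty.
By Lemma~\ref{lem:tube}(ii) and (iv), if a vertex of $Q'$ has position at least $m+9$, then both of its neighbors on $Q$ lie in $Z_I$, and hence in $Q'$.

Walk along $Q$ from $u$ in both directions, and stop each walk at its first vertex with position at most $j-20$.
Both walks stay in $Q'$, and thus in $Z[j-27,j]$.
If the walks never stop, or stop at equal or adjacent vertices, then all of $Q$ lies in $Z[j-27,j]$, and $j$ is faulty.
Otherwise they form a thread through $u$ with both ends on the same side, contrary to Lemma~\ref{lem:thread}(i).
\end{proof}

Combining this with the lemmas on hubs, we can replace one blocker by another.

\begin{LEM}\label{lem:exchange}
Let $I$ be a stretch, let $X$ be a solution that contains a blocker of $I$, and let $D$ be a blocker of $I$ minimizing $\orb{D}$.
Then there is a solution $X'$ with $D\subseteq X'$ and $\orb{X'}\leq\orb{X}$.
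\end{LEM}
\begin{proof}
Let $M\subseteq X$ be an inclusion-wise minimal blocker of $I$, and put
\[
X':=(X\setminus M^\sigma)\cup D^\sigma .
\]
This set is invariant under $\sigma$ and disjoint from $U$.
Since $M^\sigma\subseteq X$ and $\orb{D}\leq\orb{M}$, we have $\orb{X'}\leq\orb{X}$.
It remains to show that $G\setminus X'$ has no obstruction.

\begin{CLAIM}\label{claim:essential}
If $v\in M$ is adjacent to a hub, then it is adjacent to all hubs of that type.
\end{CLAIM}
\begin{proofofclaim}
By the minimality of $M$, some traversal meets $M$ only in $v$.
Take a shortest traversal using only vertices of this path.
It is induced, and it contains $v$ because it must meet $M$.
Since $v\in Z_I^\circ$, the positions of its ends differ from $\pi(v)$ by at least $52$, so it contains a thread through $v$.
The position $\pi(v)$ is not faulty, and Lemma~\ref{lem:thread}(iii) applies.
\end{proofofclaim}

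Suppose that $G\setminus X'$ has an obstruction, and choose one, $Q$, with $|Q\cap M^\sigma|$ minimum.
By~\eqref{eq:long}, $Q$ is a hole.
It meets $X$ but avoids $X\setminus M^\sigma$, so it meets $M^\sigma$.
The hole $\sigma(Q)$ also avoids $X'$ and has the same number of vertices in $M^\sigma$.
We may therefore assume that $Q$ contains a vertex $v\in M$.

If $Q$ contains no hub, then by Lemma~\ref{lem:traverse} it contains a traversal of $I$.
It then meets $D\subseteq X'$, a contradiction.

So $Q$ contains a hub.
As $v\in Z_I^\circ$, no position within distance $49$ of $\pi(v)$ is marked.
By Lemma~\ref{lem:visit}, the two neighbors of $v$ on $Q$ are hubs of the same type.
By Claim~\ref{claim:essential}, $v$ is adjacent to all hubs of that type.
Apply Lemma~\ref{lem:reroute} with $Y:=X\cup X'$, which contains $v$ and has at most $2K$ vertices.
We obtain an obstruction inside $(Q\setminus\{v\})\cup\{c\}$ for some $c\notin X\cup X'$.
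It avoids $X'$, and it has fewer vertices in $M^\sigma$ than $Q$, because $v\in M^\sigma$ and $c\notin M^\sigma$.
This contradicts the choice of $Q$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Compute a shortest obstruction $C$, and let $\ell$ be its length.
If $\ell<4K+1000$, return the vertex set of $C$, which meets every solution.
Otherwise~\eqref{eq:long} holds.
If Lemma~\ref{lem:exposed} or Lemma~\ref{lem:faulty} produces a set that meets every solution, return that set.

In the remaining case, at most $292K+9$ positions are marked.
Hence there are $O(k)$ reserved vertices and $O(k)$ stretches.
For every stretch $I$ that has a blocker, use Lemma~\ref{lem:mincut} to compute a blocker $D_I$ minimizing $\orb{D_I}$, and choose any vertex $d_I\in D_I$.
Return the set $S$ consisting of the reserved vertices and the vertices $d_I$.

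Let $X$ be an optimal solution.
If it contains a reserved vertex, then it meets $S$.
Otherwise, by Lemma~\ref{lem:cuts}, it contains a blocker of some stretch $I$.
Lemma~\ref{lem:exchange} then gives an optimal solution that contains $D_I$, and hence contains $d_I\in S$.
\end{proof}

\begin{THM}\label{thm:mirror}
An optimal solution to \MD can be found, or shown not to exist, in time $2^{O(k\log k)}n^{O(1)}$.
\end{THM}
\begin{proof}
If $G$ is chordal bipartite, return the empty set.
If it is not and $k=0$, there is no solution.
Otherwise, compute the set $S$ of Proposition~\ref{prop:main}.
For each $v\in S\setminus U$, delete the orbit of $v$, decrease $k$ by one, and recurse.
The restriction of $\sigma$ is a mirror of the smaller graph.
Among the branches that succeed, return a solution with the fewest orbits, including the deleted one.
Correctness follows from Proposition~\ref{prop:main} by induction on $k$.
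The search tree has depth at most $k$, and every node has $O(k)$ children.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cb} and~\ref{thm:sc}]
For Theorem~\ref{thm:cb}, apply Theorem~\ref{thm:mirror} with the identity as the mirror.
For Theorem~\ref{thm:sc}, apply it to $B(G)$, with $U=\emptyset$ and the mirror that exchanges $v'$ and $v''$.
The orbits correspond to the vertices of $G$, and deleting from $B(G)$ the orbits of a set $X\subseteq V(G)$ leaves $B(G\setminus X)$.
By Theorem~\ref{thm:farber}, the solutions are exactly the strongly chordal deletion sets of $G$ of size at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Use the same two reductions, and assume that $\opt\geq1$.
For each $k=1,2,\ldots$ in turn, start from the original graph and perform the following step at most $k$ times.
If the current graph is not chordal bipartite, compute the set $S$ of Proposition~\ref{prop:main} with parameter $k$, and delete all of $S^\sigma$.
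Stop at the first $k$ for which the graph becomes chordal bipartite.

When $k=\opt$, each step deletes an orbit of an optimal solution of the current graph, and so lowers the optimum by at least one.
The procedure therefore stops with some $k\leq\opt$.
The successful run deletes $O(k^2)$ vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sat}]
Apply Theorem~\ref{thm:cb} to the incidence graph, with the clause vertices undeletable.
Suppose that a backdoor $X$ is found.
Each of the at most $2^k$ assignments to $X$ leaves a formula whose incidence graph is an induced subgraph of a chordal bipartite graph.
These formulas are $\beta$-acyclic, so each can be solved in polynomial time~\cite{OPS}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that \CBD and \SCD are fixed-parameter tractable.
Once short obstructions are removed, either an auxiliary feedback vertex set instance or a few local holes identify a small set that every solution meets, or the graph around a shortest obstruction splits into few stretches in which minimum cuts suffice.
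Taking the rows or the columns as undeletable in Theorem~\ref{thm:cb}, one also obtains FPT algorithms for making a $0/1$ matrix totally balanced by deleting rows, columns, or both.

Several questions remain.
Our approximation ratio is $O(\opt)$, and we do not know whether the constant ratio of~\cite{AKL} extends from ptolemaic graphs to all strongly chordal graphs.
By Theorem~\ref{thm:farber}, a ratio $\alpha$ for \CBD would give a ratio $2\alpha$ for \SCD.
It would also be interesting to obtain single-exponential running time or a polynomial kernel.
Finally, our argument does not cover edge deletion or editing, since removing the edges of a minimum cut can create new holes through the hubs.

\end{document}
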